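\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\newcommand{\pT}{p_{\perp}}
\newcommand{\pTo}{p_{\perp 0}}
\newcommand{\xm}{x_{\mathrm{min}}}
\newcommand{\Ecm}{E_{\mathrm{CM}}}
\renewcommand{\d}{{\mathrm d}}
\newcommand{\g}{{\mathrm g}}
\newcommand{\q}{{\mathrm q}}
\newcommand{\qbar}{\overline{\mathrm q}}
\newcommand{\Nb}{\overline{N}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Av}[1]{\Big\langle #1\Big\rangle}
\begin{document}
\sloppy

\begin{center}
{\LARGE\bf The High-Energy Solution of a Model of}\\[3mm]
{\LARGE\bf Colour Screening in the Proton}\\[6mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The mini-jet cut-off $\pTo$ is commonly taken to rise as a power of the
energy, with colour screening as the motivation. We solve the screening
model of Dischler and Sj\"ostrand in the high-energy limit, with the full
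leading-order splitting kernels and with exact SU(3) colour. The screening
factor converges to an explicit scaling function, and there is no asymptotic
power law. At a fixed evolution scale $\pTo$ tends to a constant. When this
scale follows $\pT$, $\pTo$ stays bounded if the parton travel distance is
above a critical value, while below it $\ln\pTo$ grows like
$\sqrt{\ln\Ecm/\ln\ln\Ecm}$, with a coefficient that we determine.
\end{abstract}

Gluon exchange makes the parton--parton cross section singular at small
transverse momenta. Models of multiple interactions \cite{maria} remove the
singularity by a replacement of the type
\begin{equation}
\frac{\d\hat\sigma}{\d\pT^2}\propto\frac{1}{\pT^4}
\;\longrightarrow\;\frac{A^2(\pT)}{\pT^4}~,\qquad
A(\pT)=\frac{\pT^2}{\pT^2+\pTo^2}~.
\end{equation}
There is one factor $A$ per beam. It expresses that a gluon of long
wavelength couples to a sum of colour charges that largely cancel.

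The main event generators by default let $\pTo$ rise as a power of $\Ecm$
\cite{review}. Fits between 0.3 and 13~TeV give powers of 0.09 to 0.14, and
improve if a constant is added \cite{GJM}. The usual explanation is that
more partons are resolved at higher energies, so that charges are
compensated over shorter distances. Dischler and Sj\"ostrand \cite{DS}
tested this idea in a parton cascade with explicit positions and colours,
cut off at a momentum fraction $\xm$. Their simulations could be fitted by
$\pTo\propto\xm^{-\delta}$ with $\delta=0.05$--$0.08$. They noted that the
curves flatten relative to this fit, but the true energy dependence was left
open. So was the effect of representing colour by classical vectors in a
plane.

In the following we settle both points. We show that, at any energy, planar
colour and exact SU(3) colour differ only in the ratio of the gluon and
quark charges. We then derive the limit of $A$ for $\xm\to0$, from which
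also this ratio drops out. The resulting laws for $\pTo$ are
eqs.~(\ref{fixed}) and (\ref{running}). They cover all three scenarios of
\cite{DS}, and in each of them the asymptotic value of $\delta$ is zero.

Several other approaches to the cut-off exist. In the Linked Dipole Chain
model it arises from non-integrated parton densities \cite{LDC}. A numerical
study in high-energy factorization found a suppression, but no rise of the
cut-off with energy \cite{KSS}. Nonlinear evolution gives colour neutrality
at the saturation scale $Q_s$ \cite{neutral}, with
$\ln Q_s^2\propto\sqrt{\ln(1/x)}$ for a running coupling \cite{Qs}. Charge
correlators with exact colour have been computed for a proton made of three
quarks and at most one gluon \cite{DMV}. We know of no analytic solution for
the screening scale of the cascade in \cite{DS}. Some of our tools are
standard. Ordering parton pairs by their last common branching is the method
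of jet calculus \cite{KUV}. That radiation wipes out long-range colour
correlations is known from preconfinement and double parton scattering
\cite{precon}. The growth of the parton number is that of double asymptotic
scaling \cite{DAS}, which we need in the presence of the $\xm$ cut.

We begin by specifying the model of \cite{DS}. At a scale $Q_0>\Lambda$
there are three quarks and two gluons, with random momentum fractions
$x_i>0$ that sum to unity. Their positions are independent Gaussians of
width $r_0$ in each transverse direction. The partons are evolved to a scale
$Q$ with the one-loop coupling and a fixed number $n_f$ of flavours. We put
\begin{equation}
t=\ln\frac{Q^2}{\Lambda^2}~,\quad b_0=\frac{33-2n_f}{36}~,\quad
\xi=\frac{1}{b_0}\ln\frac{t}{t_0}~,\quad
y=\ln\frac{x}{\xm}~,\quad Y=\ln\frac{1}{\xm}~,
\end{equation}
with $t_0$ the value of $t$ at $Q_0$. A branching $a\to bc$ has probability
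$P_{a\to bc}(z)\,\d z\,\d\xi$, where, with $\bar z=1-z$,
\begin{equation}
P_{\q\to\q\g}=\frac29\,\frac{1+z^2}{\bar z}~,\qquad
P_{\g\to\g\g}=\frac{(1-z\bar z)^2}{2z\bar z}~,\qquad
P_{\g\to\q\qbar}=\frac{n_f}{12}(z^2+\bar z^2)~.
\end{equation}
It is allowed only if both daughters are above $\xm$, i.e.\ if
$\zeta\equiv\min(z,\bar z)>e^{-y}$. In a branching $v$ at scale $Q_v$ the
daughters are displaced back to back, along a random direction, by
$\ell R_1\sqrt{\bar z}/Q_v$ and $\ell R_2\sqrt z/Q_v$. Here $R_1$ and $R_2$
are independent and uniform in $[0,1]$. The scenarios of \cite{DS} are
$Q=2$~GeV with $\ell=1$ or $2$, and $Q=\max(\pT,1~\mathrm{GeV})$ with
$\ell=2$.

Two colour models are treated in parallel. In the planar one of \cite{DS}
the charges $T_j$ are two-dimensional vectors, with squares $C_\q=1$ and
$C_\g=3$, and new colours are picked at random. In the SU(3) one the $T_j$
are the generators, $C_\q=4/3$ and $C_\g=3$, and a branching acts on the
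colour state by the isometry $V$ proportional to $t^A_{ij}$ or $f^{ABC}$. In
both, the two original gluons get their colours by emission from a neutral
three-quark state. With SU(3) the proton is then an exact singlet, and all
eight gluons are present.

By a tree we mean the record of all branchings, with their scales and
momentum fractions, but without distinction between $\q$ and $\qbar$. For a
given tree define
\begin{equation}
T(\mathbf p_\perp)=\sum_jT_j\,e^{i\mathbf r_j\mathbf p_\perp}~,\qquad
S=\overline{T(\mathbf p_\perp)^\dagger\cdot T(\mathbf p_\perp)}~,\qquad
N=\sum_jC_j~,\qquad A=\frac SN~.
\end{equation}
In $S$ we average over colours, positions and $\q/\qbar$ assignments.
Averages over trees are written $\av{\cdots}$, and $\Nb=\av N$. Since $N$ is
fixed by the tree, $\av A$ is the event average of the ratio studied in
\cite{DS}. As there, $\pTo$ is defined by $\av A=1/2$.

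The colour and position averages can be done exactly. For each branching let
\begin{equation}
\lambda_b=\frac{C_a+C_b-C_c}{2C_a}=1-\lambda_c~,\qquad
\Delta_v=C_b+C_c-C_a~,\qquad k_v=\frac{\ell\pT}{Q_v}~.
\end{equation}
The mean phase factors of the two displacements, and of their difference,
are
\begin{equation}
\phi_b=\Phi(k_v\sqrt{\bar z})~,\quad \phi_c=\Phi(k_v\sqrt z)~,\quad
\phi_v=\int_0^1\!\d R_1\int_0^1\!\d R_2\,
J_0\big(k_v(R_1\sqrt{\bar z}+R_2\sqrt z)\big)~,
\end{equation}
where
\begin{equation}
\Phi(k)=\frac1k\int_0^kJ_0(k')\,\d k'~.
\end{equation}
Assign a form factor $f$ to each line of the tree, by $f=1$ for final
partons and
\begin{equation}
f_a=\lambda_b\phi_bf_b+\lambda_c\phi_cf_c
\label{frec}
\end{equation}
otherwise. Then
\begin{equation}
S=N-\sum_v\Delta_vW_v+S_0~,\qquad W_v=\phi_vf_bf_c~,\qquad
N=N_0+\sum_v\Delta_v~.
\label{exact}
\end{equation}
Here $N_0=3C_\q+2C_\g$ and
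$S_0=e^{-\pT^2r_0^2}\sum_{i\ne j}\overline{T_i\cdot T_j}\,f_if_j$ refer to
the five original partons.

To prove this, note that charge conservation gives
$2V^\dagger T_b\cdot T_cV=-\Delta_v$. We also have
$V^\dagger T_bV=\lambda_bT_a$. For $\q\to\q\g$ this holds because
$3\otimes\bar3$ contains a single octet, and the coefficient follows by
contraction with $T_a$. For $\g\to\g\g$ it holds by the symmetry between the
daughters. For $\g\to\q\qbar$ it holds after averaging over which daughter
is the quark, a choice that is independent of the tree. In the planar model
the same relations hold for the mean of $T_b$ at given $T_a$. Indeed, a
quark takes one of the other two colours, whose mean is $-T_a/2$, and gluon
branchings are again symmetric.

Now measure the positions of the descendants of a line $a$ from $a$ itself.
We claim that their $T(\mathbf p_\perp)$ averages to $f_aT_a$, and its
square to a number $S_a$. This is true for a final parton, with $S_a=C_a$.
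If it is true for $b$ and $c$, whose cascades are independent and act on
separate colour spaces, the two relations above give eq.~(\ref{frec}) and
$S_a=S_b+S_c-\Delta_v\phi_vf_bf_c$. Summing over the tree gives
eq.~(\ref{exact}). The correlators in $S_0$ follow by the same rules from
the value $-C_\q/2$ for two quarks in a baryon.

Thus, tree by tree and at any energy, \emph{$A$ depends on the colour model
only through $C_\g/C_\q$}. Neither the singlet constraint nor the diagonal
gluons have any further effect.

We shall need a bound on $f$. Below, $K$ and $c$ denote positive constants,
independent of the energy, that may change from line to line. The evolution
in $\xi$ that remains after a given point of the tree is called $\sigma$.
Let $\lambda=C_\g/2C_\q$, which is $9/8$ or $3/2$, and
$B=\lambda/(2-\lambda)$. Put $\hat f=|f|$ for gluons and $\hat f=|f|/B$ for
quarks. By eq.~(\ref{frec}), $\hat f_a$ is at most a weighted mean of
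$\hat f_b$ and $\hat f_c$, with weights $(\frac12,\frac12)$ for $\g\to\g\g$
and $(\lambda-1,2-\lambda)$ for $\q\to\q\g$. For $\g\to\q\qbar$ it is at
most $B$ times their mean. Hence $\hat f$ is bounded by the mean of $B^n$,
where $n$ counts the $\g\to\q\qbar$ branchings on a random path chosen with
these weights. Such branchings have a rate of at most $n_f/18$, so Jensen's
inequality gives
\begin{equation}
\av{f^4}\le Ke^{K\sigma}~,\qquad\av{W_v^4}\le Ke^{K\sigma}~.
\label{fbound}
\end{equation}
In a subtree with gluons only, $|f|\le1$.

We can now state the high-energy limit. Let
\begin{equation}
\omega=\sqrt{\xi/Y}~,\qquad\rho=\sqrt{\xi Y}~,
\end{equation}
and consider any sequence of parameters with
\begin{equation}
Y\to\infty~,\qquad c\le\xi\le K\ln Y~,\qquad
\frac{\ell\pT}{Q}\to k~,\qquad b_0t\omega\to\beta~.
\label{limit}
\end{equation}
Here $k,\beta\in[0,\infty]$, and only $(k,\beta)=(0,\infty)$ is excluded.
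Then, in both colour models,
\begin{equation}
\big\langle\,|A-1+D(k,\beta)|\,\big\rangle\to0~,\qquad
\av S/\av N\to1-D(k,\beta)~.
\label{main}
\end{equation}
If $k$ or $\beta$ is infinite then $D=0$. Otherwise
\begin{equation}
D(k,\beta)=\int_0^\infty\!\d\tau\int_0^\infty\!\d u\int_0^u\!\d u'\,
e^{-\tau-u}\,\phi(\tau)F(u,\tau)F(u',\tau)~,\qquad
\phi(\tau)=\Phi(ke^{\beta\tau/2})~,
\label{Ddef}
\end{equation}
where $F$ solves
\begin{equation}
\frac{\partial F}{\partial\tau}=\frac{\phi(\tau)}{2}\int_0^uF(u',\tau)\,\d u'
-\frac u2F(u,\tau)~,\qquad F(u,0)=1~.
\label{Feq}
\end{equation}
As may be checked by substitution, the solution is given by
\begin{equation}
\int_0^\infty e^{-\alpha u}F(u,\tau)\,\d u=\frac{1}{\alpha+\tau/2}\,
\exp\int_0^\tau\frac{\phi(\tau')\,\d\tau'}{2\alpha+\tau-\tau'}~.
\label{Laplace}
\end{equation}
The proof of eq.~(\ref{main}) has three steps. We find the mean parton
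density, then the mean of eq.~(\ref{exact}), and finally bound the
fluctuations. We use throughout that $\omega\xi=\omega^2\rho\to0$, and that
both $\rho$ and $1/\omega$ grow faster than any power of $\ln Y$. All limits
hold along arbitrary sequences, and therefore uniformly.

First the density. The mean of a sum $\sum_j\psi_{a_j}(y_j)$ over partons
evolves with the operator
\begin{equation}
(L\psi)_a(y)=\sum_{bc}\int_{\zeta>e^{-y}}\d z\,P_{a\to bc}(z)\,
\big[\psi_b(y+\ln z)+\psi_c(y+\ln\bar z)-\psi_a(y)\big]~.
\end{equation}
Without the cut this is the usual DGLAP operator $L_0$. On functions
proportional to $e^{\nu y}$ it acts as a matrix, which in the order
$(\g,\q)$ is
\begin{equation}
\Gamma(\nu)=\begin{pmatrix}
\frac1\nu-\frac{11}{12}-\frac{n_f}{18}+O(\nu)&\ \frac{n_f}{9}+O(\nu)\\[1mm]
\frac{4}{9\nu}+O(1)&O(\nu)\end{pmatrix}.
\end{equation}
The matrix $\nu\Gamma$ is analytic at $\nu=0$, where its eigenvalues are 1
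and 0. For small $|\nu|$ therefore
\begin{equation}
e^{\sigma\Gamma(\nu)}=e^{\sigma\gamma(\nu)}
\left[\begin{pmatrix}1&0\\ \frac49&0\end{pmatrix}+O(\nu)\right]
+O(e^{K\sigma})~,\qquad\gamma(\nu)=\frac1\nu-a_0+O(\nu)~,
\label{expG}
\end{equation}
with $a_0=11/12+n_f/162$. In the rest of the half-plane
$\mathrm{Re}\,\nu>0$ we have $e^{\sigma\Gamma}=O(e^{K\sigma})$, since the
off-diagonal elements are bounded and the real parts of the diagonal ones
are bounded above. From now on $\gamma=\gamma(\omega)$.

Let $H_a(y)=e_ae^{\omega y}$, where $(e_\g,e_\q)=(1,4/9)+O(\omega)$ is the
eigenvector belonging to $\gamma$. For $y>\ln2$, $(L_0-L)H$ is an integral
over $\zeta<e^{-y}$. A soft daughter gluon contributes at least
$c\,e^{\omega y}\int_0^{e^{-y}}\zeta^{\omega-1}\d\zeta=c/\omega$. All other
terms are bounded, since the pole $1/\zeta$ cancels between the hard
daughter and the mother. For $y\le\ln2$ we have $LH=0$. Thus
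$LH\le\gamma H$ for small $\omega$. A parton at $y$, evolved by an amount
$\sigma$, consequently has descendants with
\begin{equation}
\Av{\sum_je^{\omega y_j}}\le K\,e^{\omega y+\gamma\sigma}~.
\label{crude}
\end{equation}
This also bounds their mean number. (Original partons below $\xm$ never
branch, and contribute $O(1)$.)

Next take $\psi_a(y)=w_a\theta(y-u/\omega)$ with $u\ge0$, where $\theta$
rises smoothly from 0 at $y=-1$ to 1 at $y=0$. Then
$|\psi|,|\psi'|\le Ke^y$. The same bounds hold for
$\Psi=e^{\sigma L_0}\psi$, because DGLAP evolution is positive, commutes
with $\partial_y$ and conserves momentum. In $(L-L_0)\Psi$ the integrand is
thus at most $Ke^y$ and the range at most $2e^{-y}$, so
$|(L-L_0)\Psi|\le K$. We insert this and eq.~(\ref{crude}) in
\[
e^{\xi'L}-e^{\xi'L_0}=\int_0^{\xi'}\d\sigma\,
e^{(\xi'-\sigma)L}(L-L_0)e^{\sigma L_0}~.
\]
At $\xi'=\xi-\omega\tau$ the result is
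\begin{equation}
\Av{\sum_j\psi_{a_j}(y_j)}=\int\frac{\d\nu}{2\pi i\,\nu}\,\chi(\nu)\,
e^{\nu(Y-u/\omega)}\Av{\sum_{i=1}^5x_i^\nu
\big[e^{\xi'\Gamma(\nu)}w\big]_{a_i}}
+O\big(\omega\,e^{\omega Y+\gamma\xi'}\big)~.
\label{Mellin}
\end{equation}
Here $\chi(\nu)=\int\theta'(y)e^{-\nu y}\d y$ falls rapidly along the
contour, and $\chi(0)=1$.

On the contour $\nu=\omega(1+i\eta)$ we have
$\nu Y+\xi/\nu=2\rho-\rho\eta^2/(1+i\eta)$. The region $|\eta|>1$ gives at
most $K\ln(1/\omega)\,e^{3\rho/2+K\xi}$. For $|\eta|<1$ the $O(\nu)$ term in
$\gamma(\nu)$ is negligible and the integrand is dominated by
$Ke^{2\rho-a_0\xi-\rho\eta^2/2}$, so the Gaussian approximation applies. The
error term in eq.~(\ref{Mellin}) has relative size $\omega\sqrt\rho\to0$. We
obtain
\begin{equation}
\Nb\simeq\frac{10}{3}\,C_\g\frac{e^{2\rho-a_0\xi}}{\sqrt{4\pi\rho}}~,\qquad
\frac{C_\g}{\Nb}\,\big\langle\text{no.\ of gluons with }\omega y>u
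\text{ at }\sigma=\omega\tau\big\rangle\to e^{-\tau-u}~,
\label{density}
\end{equation}
while the mean number of quarks is $o(\Nb)$. For a single original gluon or
quark, $10/3$ is replaced by $1$ or $4/9$. Taking absolute values in the
same integral shows that, for $\sigma\ge\xi/2$, the bound (\ref{crude}) on
the mean number of descendants gains a factor $\rho^{-1/2}$.

In the second step we regard $\Nb^{-1}\av{\sum_v\Delta_v\cdots}$ as a
measure on branchings. By eq.~(\ref{exact}) its total weight tends to 1.
Only $\g\to\q\qbar$ has $\Delta_v<0$. Its rate is bounded, so by
eq.~(\ref{crude}) its weight is $O(\omega\sqrt\rho)$. For $\g\to\g\g$ we use
the variables $\tau=\sigma/\omega$, $u=\omega y$ for the mother, and
$u'=u+\omega\ln\zeta$ for the softer daughter. The branching probability is
$2\zeta P_{\g\to\g\g}(\zeta)\,\d\tau\,\d u'$, where the prefactor is bounded
and tends to 1 for $u'<u$. By eq.~(\ref{density}) the measure therefore
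converges, on bounded regions, to
\begin{equation}
e^{-\tau-u}\,\d\tau\,\d u\,\d u'~,\qquad0<u'<u~.
\label{measure}
\end{equation}
This has weight 1. No weight is thus left for $\q\to\q\g$, and none escapes
to large $\tau$ or $u$. The growth allowed by eq.~(\ref{fbound}) does no
harm. It matters only for $\sigma>1$, where the measure is bounded by
$KY\sqrt\rho\,e^{-\gamma\sigma}\d\sigma$.

It remains to find $\av{W_v}$ for bounded $\tau$ and $u$. Since
$\ln(Q^2/Q_v^2)=t(1-e^{-b_0\omega\tau})$, we have
$k_v\to ke^{\beta\tau/2}$. If this is infinite then $\phi_v\to0$, which
gives $D=0$. Otherwise $\phi_v\to\phi(\tau)$, because $\zeta\to0$.
Conditioning on the first branching in eq.~(\ref{frec}), the mean
$F_\omega(u,\tau)=\av f$ for a gluon obeys
\begin{align}
\frac{\partial F_\omega(u)}{\partial\tau}=
\int_{0<u'<u-\omega\ln2}\!\!\d u'\,2\zeta P_{\g\to\g\g}(\zeta)
\Big[&\tfrac12\Phi(k_v\sqrt{1-\zeta})F_\omega(u')-F_\omega(u)\nonumber\\
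&+\tfrac12\Phi(k_v\sqrt\zeta)F_\omega\big(u+\omega\ln(1-\zeta)\big)\Big]
+O(\omega)~.
\end{align}
The last term is from $\g\to\q\qbar$. On a bounded range of $u$ the operator
on the right is bounded uniformly in $\omega$. The solution of
eq.~(\ref{Feq}) satisfies this equation up to a uniformly vanishing error,
since $\zeta\to0$ outside a strip $u-u'<\sqrt\omega$. Gronwall's inequality
then gives $F_\omega\to F$ uniformly, and so
$\av{W_v}\to\phi(\tau)F(u,\tau)F(u',\tau)$. As
$\av{S_0^2}\le Ke^{K\xi}=o(\Nb^2)$, the second limit in eq.~(\ref{main})
follows.

For the last step let $W'_v=W_v$ if the subtree starting at $v$ contains
only gluons, and $W'_v=0$ otherwise, so that $|W'_v|\le1$. For
$\g\to\g\g$ at bounded $\tau$ and $u$, a quark appears in the subtree with
probability $O(\omega)$, by eq.~(\ref{crude}). With eq.~(\ref{fbound}) and
the Cauchy--Schwarz inequality, the argument above therefore also gives
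\begin{equation}
\Av{\sum_v|\Delta_v|(W_v-W'_v)^2}=o(\Nb)~,\qquad
\av Z=o(\Nb)~,\quad\text{where }Z=\sum_v\Delta_v(W'_v-D)~.
\label{mean}
\end{equation}
This is equally true for a single original parton. To control the
fluctuations we now show that
\begin{equation}
\av{N^2}\le K\Nb^2~,\qquad\av{Z^2}=o(\Nb^2)~,\qquad
\av{N^{-2}}\le K\Nb^{-2}~.
\label{fluct}
\end{equation}

Both $(N-N_0)^2$ and $Z^2$ are sums of bounded terms over pairs of
branchings. Consider first the pairs where one branching equals, or descends
from, the other. The branching rate is below $KY$, so by eq.~(\ref{crude})
their mean number is at most $KY\xi e^{\omega Y+\gamma\xi}=o(\Nb^2)$. Any
other pair comes from two different original partons, or from the two
daughters $b,c$ of a last common branching $v$. The two subtrees are then
independent. Put $r=\gamma(\xi-\sigma)$. The mean number of descendants of
$b$ is at most
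\begin{equation}
K\,\Nb\,x_b^\omega\,e^{-3r/4}~.
\label{desc}
\end{equation}
For $\sigma\ge\xi/2$ this is the remark after eq.~(\ref{density}). For
$\sigma<\xi/2$ it follows from eq.~(\ref{crude}), since there
$\sqrt\rho\le Ke^{r/4}$. Moreover, eq.~(\ref{crude}) and
$\int P(z)(z\bar z)^{\omega/2}\d z\le K/\omega$ give
\begin{equation}
\Av{\sum_v(x_bx_c)^{\omega/2}e^{-5r/4}}\le
\frac{K}{\omega\gamma}\int_0^\infty e^{-r/4}\,\d r\le K~.
\end{equation}
This proves the first bound in eq.~(\ref{fluct}), with a factor
$(x_bx_c)^{\omega/2}e^{-r/4}$ to spare. Because of this factor, up to an
arbitrarily small multiple of $\Nb^2$ we may keep $r$ and
$\omega\ln(1/x_{b,c})$ bounded. Each daughter then starts a cascade that
satisfies eq.~(\ref{limit}) with the same $k$ and $\beta$, so its $\av Z$ is
$o(\Nb)$ by eq.~(\ref{mean}). The same holds for the original partons, by
dominated convergence in the $x_i$. This proves the second bound.

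For the third, let $1\le h\le\rho/4$. Start from an original parton with
$x\ge1/5$, and always follow the harder daughter, during the first
$\omega h$ of the evolution in $\xi$. Along this line $\av{1/x}$ grows by at
most $e^{K\omega h}$, since $P\,\zeta/(1-\zeta)$ is integrable. Except with
probability $e^{-h/2\omega}$, $\ln(1/x)$ thus increases by less than
$h/\omega$. As long as it has done so, the line emits gluons with
$2h<\omega\ln(1/x)<3h$ at a rate of at least $ch/\omega$. Each of these has
$\sqrt{y\sigma}\ge\rho-3h$, and so by eq.~(\ref{density}) starts a cascade
with mean $N$ at least $ce^{-6h}\Nb$. The first bound in eq.~(\ref{fluct})
applies to that cascade too. By the Paley--Zygmund inequality, it exceeds
half its mean with probability at least $c$. The cascades are independent,
so
\begin{equation}
\mathrm{Prob}\big(N<ce^{-6h}\Nb\big)\le e^{-ch^2}+e^{-h/2\omega}~.
\end{equation}
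Multiplied by $e^{12h}$, this has a bounded sum over integer $h$. Beyond the
largest $h$ we use $N\ge1$ and $\Nb\le Ke^{2\rho}$, and get a vanishing
contribution. This completes eq.~(\ref{fluct}).

Finally, eq.~(\ref{exact}) can be written
\begin{equation}
A-1+D=\frac{S_0+DN_0-Z}{N}-\frac1N\sum_v\Delta_v(W_v-W'_v)~.
\end{equation}
The mean modulus of the first term vanishes by eq.~(\ref{fluct}) and
Cauchy--Schwarz. Since $\sum_v|\Delta_v|\le KN$, that of the second is at
most $K\av{1/N}^{1/2}\av{\sum_v|\Delta_v|(W_v-W'_v)^2}^{1/2}$, which
vanishes by eq.~(\ref{mean}). Equation~(\ref{main}) is thereby proved.

To extract $\pTo$ we must know where $D=1/2$. We use some standard
properties of $J_0$ \cite{AS}. The integral $k\Phi(k)$ is positive and below
1.48. At the second zero of $J_0$, $k=5.52$, it is below 0.67, and from
there on $|J_0|<0.31$. Since $k\Phi'=J_0-\Phi$, the function $\Phi$
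decreases strictly up to this zero. Beyond it,
$k\Phi\le\min(0.67+0.31(k-5.52),\,1.48)$ gives $\Phi\le0.185$. The power
series gives $\Phi(2.1)=0.688$, $\Phi(2.4)=0.613$ and $\Phi(4.5)=0.187$.

Equation~(\ref{Feq}) describes a random walk. It starts at $u$, runs from
time $\tau$ down to 0, and at rate $u/2$ jumps to a uniform point below its
present position $u$. Then $F$ is the mean of the product of $\phi$ over the
jump times. Physically, each soft emission carries away half the charge of a
gluon. It follows that $0<F\le1$, and that $F$ and $D$ increase with the
function $\phi$. If $\phi$ does not increase with $\tau$, neither does $F$.

For $\beta=0$ the function $\phi=\Phi(k)$ is constant, and eq.~(\ref{Feq})
is solved by a power series in $w=u\tau$. This gives the closed form
\begin{equation}
D(k,0)=\phi\int_0^\infty\d w\;2\sqrt w\,K_1(2\sqrt w)\;
{}_1F_1\Big(1-\phi;1;-\frac w2\Big)\;{}_1F_1\Big(1-\phi;2;-\frac w2\Big)~.
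\label{closed}
\end{equation}
Equivalently $D=\sum_{n\ge1}p_n\phi^n$, where $p_n$ is the probability that
the two walks in eq.~(\ref{Ddef}) make $n-1$ jumps in all. From
eq.~(\ref{measure}), and from the $\phi$ derivative of eq.~(\ref{Laplace})
at $\phi=1$,
\begin{align}
p_1&=\int_0^\infty\frac{e^{-\tau}\,\d\tau}{(1+\tau)(1+\tau/2)}
=2\big[eE_1(1)-e^2E_1(2)\big]=0.470~,\\
\sum_nnp_n&=1+\int_0^\infty\d\tau\,e^{-\tau}
\Big[2\ln\Big(1+\frac\tau2\Big)+\frac{\tau}{2+\tau}\Big]=2~.
\end{align}
The second relation shows that $1-D\simeq k^2/6$ at small $k$. With Jensen's
inequality for the terms $n\ge2$, the two relations also give
\begin{equation}
p_1\phi+(1-p_1)\,\phi^{(2-p_1)/(1-p_1)}\le D\le p_1\phi+(1-p_1)\,\phi^2~.
\end{equation}
Hence $D=1/2$ at a single value $\phi_*$, with $0.62<\phi_*<0.686$. There is
then a single $k_*$ with $D(k_*,0)=1/2$, and
\begin{equation}
2.1<k_*<2.4~.
\end{equation}

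If $k>k_*$, then $\sup_\tau\phi(\tau)<\phi_*$ and $D(k,\beta)<1/2$ for all
$\beta$. If $0<k<k_*$, then $D$ starts above $1/2$ and tends to 0 as
$\beta\to\infty$. Since $\Phi$ oscillates, the uniqueness of the crossing
needs an argument. We show that $\partial D/\partial\beta<0$ wherever
$\beta>0$ and $D\ge1/2$.

Write $D=\int\d\tau\,\d u\,u\,e^{-\tau-u}\,G
=\int\d\tau\,e^{-\tau}\phi(\tau)\,m(\tau)$, with
$G=\phi F\,u^{-1}\!\int_0^uF\,\d u'$. Define $\tau_1$ by
$ke^{\beta\tau_1/2}=4.5$, and let $\phi_1$ and $m_1$ be the values of $\phi$
and $m$ there. Before $\tau_1$ the function $\phi$ decreases, so $m\ge m_1$
and $\partial m/\partial\beta\le0$. After $\tau_1$ we have $\phi\le\phi_1$,
and comparison with $\phi$ frozen at $\phi_1$ gives $m\le m_1$. By
eq.~(\ref{Feq}), $G$ depends only on $u/\beta$ and $\beta\tau$, so
$\beta\partial_\beta G=(\tau\partial_\tau-u\partial_u)G$. After partial
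integration, the region $\tau>\tau_1$ contributes to
$\beta\,\partial D/\partial\beta$ the amount
\[
-\tau_1e^{-\tau_1}\phi_1m_1+\int_{\tau_1}^\infty\!\d\tau\int_0^\infty\!\d u\,
u\,e^{-\tau-u}(\tau+1-u)\,G\;\le\;2\phi_1m_1e^{-\tau_1}~.
\]
The region $\tau<\tau_1$ contributes at most
$-m_1\int_0^{\tau_1}\tau e^{-\tau}|\phi'|\,\d\tau$. There
$\tau/(e^\tau-1)\ge\tau_1/(e^{\tau_1}-1)\ge e^{-\tau_1}(1+\tau_1/2)$.
Therefore
\begin{equation}
\beta\frac{\partial D}{\partial\beta}\le m_1e^{-\tau_1}
\Big[2\phi_1-\Big(1+\frac{\tau_1}{2}\Big)I\Big]~,\qquad
I=\int_0^{\tau_1}(1-e^{-\tau})\,|\phi'|\,\d\tau~.
\end{equation}
Since $m\le1$ we have $D\le\phi_1+I$, so $D\ge1/2$ implies
$I\ge1/2-\phi_1>0.31$. Together with $I\le(1-e^{-\tau_1})(1-\phi_1)$ this
gives $\tau_1\ge\ln(2-2\phi_1)>0.48$. The bracket is then below
$0.38-1.24\cdot0.31<0$. For each $0<k<k_*$ there is thus exactly one
$\beta_*(k)>0$ with $D(k,\beta_*)=1/2$.

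The energy dependence of $\pTo$ now follows. We look for solutions of
$\av A=1/2$ in the range $\ln(\pT/\Lambda)\le KY$. They exist for large $Y$,
by eq.~(\ref{main}) and continuity in $\pT$. Any sequence of solutions has a
subsequence along which $k$ and $\beta$ converge, and the limit must have
$D=1/2$. For a fixed $Q$ we have $\beta=0$. For $Q=\pT$ we have $k=\ell$,
and $\beta$ is the limit of $t\sqrt{b_0\ln(t/t_0)/Y}$. Every solution
therefore behaves as follows when $\xm\to0$.
\begin{enumerate}
\item For a fixed $Q>Q_0$ the screening curve tends to $1-D(\ell\pT/Q,0)$,
given by eq.~(\ref{closed}), and
\begin{equation}
\pTo\to k_*\,\frac Q\ell~.
\label{fixed}
\end{equation}
The limit lies between 4.2 and 4.8~GeV in the first scenario of \cite{DS},
and between 2.1 and 2.4~GeV in the second.
\item For $Q=\max(\pT,1~\mathrm{GeV})$ and $\ell>k_*$ the cut-off again
stays bounded, with $\pTo\to(k_*/\ell)$~GeV.
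\item For $Q=\max(\pT,1~\mathrm{GeV})$ and $\ell<k_*$, which includes the
third scenario of \cite{DS}, we get
$b_0t^2\ln(t/t_0)/Y\to\beta_*^2(\ell)$. Then $\ln t/\ln Y\to1/2$, and
\begin{equation}
\ln\frac{\pTo^2}{\Lambda^2}=\beta_*(\ell)\,
\sqrt{\frac{72}{33-2n_f}\;\frac{Y}{\ln Y}}\;\big(1+o(1)\big)~.
\label{running}
\end{equation}
\end{enumerate}
The argument allows $\xm$ to depend on $\pT$. Since $\ln\pTo=o(Y)$, we may
replace $Y$ by $\ln\Ecm$ for the choice $\xm=2\pT/\Ecm$, and by $2\ln\Ecm$
for $\xm=4\pT^2/\Ecm^2$. The constants $k_*$ and $\beta_*(\ell)$ do not
depend on the colour model, on $n_f$, or on the starting configuration.

Two consequences may be noted. First, in all cases $\Nb/\pTo^2$ grows faster
than any power of $Y$. The screening length therefore does not shrink like
$\Nb^{-1/2}$, as a close-packing argument would suggest. By
eq.~(\ref{measure}), a charge is compensated by relatives from the last few
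branchings, at a distance set by the scale of those branchings. Second, even
in case 3, $\ln\pTo^2$ is smaller than $\ln Q_s^2$ by a factor of order
$\sqrt{\ln Y}$. Linear screening and saturation thus give different
asymptotic scales.

In summary, we have reduced the colour structure of the cascade to the exact
formula (\ref{exact}), and derived the high-energy limit of the screening
factor. The fitted power law of \cite{DS} is replaced by
eqs.~(\ref{fixed}) and (\ref{running}), which show that the flattening seen
there continues until the exponent vanishes. These are statements about the
model, which has neither BFKL evolution nor recombination. They are also
asymptotic: for $Q=2$~GeV, $Q_0=0.44$~GeV, $\Lambda=0.2$~GeV and
$\xm=10^{-4}$ the small parameter $\omega$ is still about 0.4, so we do not
offer them as a tune for the LHC. A power can remain a good fit over a
limited energy range. But screening in this DGLAP cascade does not support
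its extrapolation, and a power-like rise that persisted would need another
mechanism.

\end{document}
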